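\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Hawkes process and Gumbel limit with application to the likelihood ratio test for excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the null limit law of the likelihood ratio statistic for an exponential excitation term with an unknown, unrestricted decay rate in a multivariate Hawkes process. The statistic diverges, and after subtraction of $2\log(\log T/2\pi)$ it converges to a Gumbel law that is free of all parameters. As an application, we obtain tests for self-excitation, for an edge of a network and for an additional exponential in a kernel, and we show that they attain the exact detection boundary for an unknown time scale.
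\end{abstract}

\section{Introduction}

In the point process of Hawkes \cite{Hawkes}, each event raises the rate of later events. It is a standard model for aftershocks, spike trains and order flows, most often with kernels that are exponentials or short sums of exponentials. In the multivariate case, a nonzero kernel is read as an edge of a network.

The likelihood theory of this model goes back to \cite{Ogata}. Asymptotic normality and convergence of moments for exponential kernels were proved in \cite{CY}, and Goda \cite{Goda} obtained the second-order Edgeworth expansion in dimension one. These results require every term $\alpha e^{-\beta t}$ with an unknown rate $\beta$ to be actually present.

In practice, the first question is whether such a term is present at all. Under the hypothesis $\alpha=0$, the rate $\beta$ disappears from the model and the Fisher information is singular. Bonnet, Dion-Blanc and Sadeler Perrin \cite[Section 4.1.1]{BDS} point out that tests for the absence of an interaction lack a theory for this reason. The case they cite as understood is the one-dimensional process with known baseline and known decay rate \cite{DK}. Related results concern repeated observations \cite{Lotz} or kernels with a known bounded support \cite{DR}. If $\beta$ is confined to a fixed compact interval, the general approach of \cite{Davies,Andrews} leads to the supremum of a Gaussian process. Its law depends on the interval and, in general, on the unknown parameters. The interval also presupposes the time scale of the effect that one is looking for.

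Without this restriction, we face the point process counterpart of Hartigan's problem for normal mixtures \cite{Hartigan}. That problem was studied in \cite{BC} and solved in \cite{LS}; see \cite{LPS} for gamma mixtures and \cite{Hannan} for a similar divergence in ARMA models. For Hawkes processes, to our knowledge, neither the limit law nor the order of growth has been determined, even under a Poisson null hypothesis.

We solve this problem for subcritical linear Hawkes networks. Let $\Lambda_T$ be twice the log-likelihood ratio for adding one term $\alpha e^{-\beta t}$ to one kernel, maximized over all $\alpha\ge0$ and all $\beta>0$. We prove that, under the null hypothesis,
\begin{equation}\label{main}
P\left[\Lambda_T-2\log\frac{\log T}{2\pi}\le x\right]\longrightarrow\exp\left(-e^{-x/2}\right).
\end{equation}
The remaining parameters of the network are unknown and need not be identifiable. We also prove that the resulting test detects signals of standardized size $r\sqrt{2\log\log T}$ when $r>1$, and that no test does so uniformly in $\beta$ when $r<1$. An iterated logarithm as the price of adaptation is familiar from other models \cite{Spokoiny,HS}.

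The proof rests on two ideas. The first is the Hawkes core process of \cite{Goda}, which closes the exponential filter under differentiation in $\beta$. There it is used at the true parameter. We use it for the nuisance parameters, and then at all rates up to $T$, where it controls the score as a smooth process in $\log\beta$. The second is to compare with a Gaussian law through smooth test functions, after adding a small multiple of the identity to the covariance; a similar device appears in \cite{Goda}. This requires neither a Cram\'er condition nor non-degeneracy, which matters because our scores are almost collinear.

As in \cite{BC,LS}, we then reduce the statistic to the maximum of a stationary Gaussian process. The new difficulty is that three different mechanisms produce the score, according to the size of $\beta$. We show that all three have the same limiting covariance and are asymptotically orthogonal to the nuisance directions.

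Section 2 gives two general tools. Section 3 studies the core process. Section 4 states the results on the likelihood ratio test, and Section 5 lists critical values. All proofs are in the Appendix.

\section{Gaussian approximation and localization}

In this section, $N$ is a point process on $(0,T]$ with a positive predictable intensity $\lambda$, and $dM=dN-\lambda\,dt$. Integrals without limits are over $(0,T]$.

\subsection{Gaussian approximation for a martingale}

The following is a version of Lindeberg's method for martingales; compare \cite{BO} for discrete time. We write $\|D^kf\|$ for the supremum of the norm of the $k$-th derivative, and $|\cdot|$ for the Euclidean or operator norm.

\begin{proposition}\label{lind}
Let $g$ be predictable with values in $\R^n$ and $E\int(|g|^2+|g|^3)\lambda\,dt<\infty$. Put $Z=\int g\,dM$ and $V=\int gg^\top\lambda\,dt$. Let $\xi\sim N(0,\Sigma)$, where $\Sigma$ may be singular. For every $\eta>0$ and every $f$ with bounded continuous derivatives of orders $0$ to $3$,
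\[
|Ef(Z)-Ef(\xi)|\le2\|f\|_\infty P[|V-\Sigma|\ge\eta]+3n\eta\|D^2f\|+\|D^3f\|\,E\int|g|^3\lambda\,dt .
\]
\end{proposition}

We combine it with a classical result \cite[Section 8.2]{LLR}. Let $\zeta$ be a continuous centered stationary Gaussian process whose covariance is $1-\lambda_2u^2/2+o(u^2)$ at $0$ and $o(1/\log u)$ at infinity. If $l,x\to\infty$ and $l\sqrt{\lambda_2}\,e^{-x^2/2}/(2\pi)\to p\in(0,\infty)$, then
\begin{equation}\label{rice}
P\Big[\max_{0\le u\le l}\zeta(u)\le x\Big]\to e^{-p}.
\end{equation}
We apply this to $\zeta(\log\beta)=\int_0^\infty\sqrt{2\beta}e^{-\beta t}dB_t$, where $B$ is a Brownian motion. This process has smooth paths, $\lambda_2=1/4$, and covariance
\begin{equation}\label{cov}
R(\beta,\beta')=\frac{2\sqrt{\beta\beta'}}{\beta+\beta'}=\frac1{\cosh\big((\log\beta-\log\beta')/2\big)} .
\end{equation}

\subsection{Localization of the log-likelihood ratio}

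For predictable processes $\psi,\psi'$, put
\[
S(\psi)=\int\frac\psi\lambda\,dM,\quad
[\psi,\psi']=\int\frac{\psi\psi'}{\lambda^2}\,dN,\quad
\langle\psi,\psi'\rangle=\int\frac{\psi\psi'}{\lambda}\,dt,\quad
\cC(\psi)=\int\Big|\frac\psi\lambda\Big|^3dN .
\]
For vector processes, $S$ and the brackets are taken entrywise, and $\cC$ uses the Euclidean norm. The log-likelihood ratio of $\lambda+\psi$ against $\lambda$ is
\[
\cL(\psi)=\int\log(1+\psi/\lambda)\,dN-\int\psi\,dt ,
\]
with $\log x=-\infty$ for $x\le0$. It is concave in $\psi$, $\cL(0)=0$ and $\cL(\psi)\le S(\psi)$. Taylor's formula gives
\begin{align}
\cL(\psi)&\le S(\psi)-\tfrac12[\psi,\psi]+\tfrac13\cC(\psi),\label{up}\\
\big|\cL(\psi)-S(\psi)+\tfrac12[\psi,\psi]\big|&\le\cC(\psi)\qquad\text{if }\cC(\psi)\le1/8.\label{quad}
\end{align}
The next lemma is the usual convexity argument \cite{HP}. It holds path by path.

\begin{lemma}\label{loc}
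Let $\psi$ be a vector process. Suppose that $|S(\psi)|\le a$, that all eigenvalues of $[\psi,\psi^\top]$ are at least $\gamma$, and that $a\,\cC(\psi)\le\gamma^2/8$, where $a,\gamma>0$. Then $\cL(u\cdot\psi)<0$ for $|u|\ge4a/\gamma$, and $\sup_u\cL(u\cdot\psi)\le4a^2/\gamma$.
\end{lemma}

\section{Hawkes process with exponential kernels}

\subsection{Definition}

\begin{definition}
A {\bf Hawkes process with exponential kernels} is a point process $(N^1,\dots,N^d)$ on $(0,\infty)$, without common jumps, with intensities
\[
\lambda^k_t=\mu_k+\sum_{l=1}^d\int_{(0,t)}h_{kl}(t-s)\,dN^l_s .
\]
Here $\mu_k>0$, and each $h_{kl}$ is a finite, possibly empty, sum of terms $\alpha e^{-\beta t}$ with $\alpha,\beta>0$.
\end{definition}

We assume throughout:
\begin{description}
\item[{[A1]}] (Stability) The matrix $A=(\int_0^\infty h_{kl}\,dt)_{k,l}$ has spectral radius less than $1$.
\end{description}
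Let $\nu=(I-A)^{-1}\mu$ be the vector of mean rates, and let $M^l$ be the compensated $N^l$. Fix a receiver $i$ and a sender $j$, which may coincide. The notation of Subsection 2.2 refers from now on to $N=N^i$ and $\lambda=\lambda^i$. Put
\[
W=\sum_l(I-A)^{-1}_{jl}M^l,\qquad\sigma^2=\sum_l\big((I-A)^{-1}_{jl}\big)^2\nu_l .
\]
The letters $C$ and $c$ denote large and small positive constants that do not depend on $T$, and $\|\cdot\|_p$ is the norm of $L^p(P)$.

\subsection{Hawkes core process}

\begin{definition}[\cite{Goda}, up to normalization]
The {\bf core processes} are
\[
Y^{l,k}_t(\beta)=\int_{(0,t)}(t-s)^ke^{-\beta(t-s)}dN^l_s,\qquad k=0,1,2,\dots
\]
We write $Y^l=Y^{l,0}$ and $Y=Y^j$. Note that $\partial_\beta Y^{l,k}=-Y^{l,k+1}$.
\end{definition}

\begin{proposition}\label{mom}
Let $p\ge1$ and $\beta_0>0$.
\begin{enumerate}
\item[(i)] For each $k$, $\|Y^{l,k}_t(\beta)\|_p\le C$ for all $t$ and $\beta\ge\beta_0$. Moreover, $E[Y^l_t(\beta)^p]\le C/\beta$ for $\beta\ge1/2$.
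\item[(ii)] $E[N^j(ds)N^i(dt)]\le C\,ds\,dt$ on $\{s<t\}$.
\item[(iii)] For a deterministic function $k$ on $[0,t]$ with total variation $\mathrm{TV}(k)$,
\begin{gather*}
\Big\|\int_0^tk\,(dN^j-\nu_j\,ds)-\int_0^tk\,dW\Big\|_p\le C\big(\sup|k|+\mathrm{TV}(k)\big),\\
\Big\|\int_0^tk\,dW\Big\|_p\le C\Big(\Big(\int_0^tk^2ds\Big)^{1/2}+\sup|k|\Big).
\end{gather*}
\end{enumerate}
\end{proposition}

We write $\pi$ for expectation under the stationary version of the process.

\begin{proposition}\label{erg}
Let $X_t$ be a vector of finitely many core processes with rates in a compact interval $I_0\subset(0,\infty)$. Let $F$ be $C^1$ on the nonnegative orthant, with $F$ and $\nabla F$ of polynomial growth. Then, uniformly in $s,h\ge0$ and in the rates,
\[
\Big\|\int_s^{s+h}\big(F(X_t)-\pi(F)\big)dt\Big\|_2\le C\sqrt h .
\]
\end{proposition}

Decay rates may coincide or nearly coincide. To deal with this, we use divided differences, as is done for mixtures in \cite{WY}. Fix a compact interval $I_0\subset(0,\infty)$ and an integer $m\ge1$. For $b=(b_{lq})\in I_0^{d\times m}$, let
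\[
\psi_t(b)=T^{-1/2}\Big(1,\ \big(Y^l_t[b_{l1},\dots,b_{lq}]\big)_{l\le d,\,q\le m}\Big),
\]
where $Y^l_t[\cdots]$ is the divided difference of $\beta\mapsto Y^l_t(\beta)$. By Newton's interpolation formula, the components of $\psi(b)$ span the constants and all $Y^l(b_{lq})$.

\begin{proposition}\label{nuis}
There is $\gamma\in(0,1/2)$ such that, with probability $1-O(T^{-c})$, all eigenvalues of $[\psi(b),\psi(b)^\top]$ are at least $2\gamma$ for all $b$. Moreover,
\[
E\sup_b|S(\psi(b))|\le C,\qquad E\sup_b\cC(\psi(b))\le CT^{-1/2}.
\]
\end{proposition}

\subsection{Hawkes core process with a free decay rate}

We now let $\beta\ge0$ depend on $T$. Put $\tau=(\beta+1/T)^{-1}$ and $v=-\log\tau$, and define
\[
\bar Y_t(\beta)=\nu_j\int_0^te^{-\beta s}ds,\qquad a_T(\beta)=\frac1T\int\bar Y_t(\beta)\,dt,\qquad D_t(\beta)=\bar Y_t(\beta)-a_T(\beta).
\]
With $\kappa_0=\pi(1/\lambda)$ and $\kappa_1=\pi\big(\lambda^j/(\lambda+h_{ij}(0))\big)$, let
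\[
s_T(\beta)^2=\begin{cases}\kappa_0\big(\sigma^2T\tau/2+\int D_t(\beta)^2dt\big),&\beta\le1,\\[2pt] \kappa_1T/(2\beta),&\beta>1.\end{cases}
\]
The standardized core process and its score are
\[
\varphi_t(\beta)=\frac{Y_t(\beta)-a_T(\beta)}{s_T(\beta)},\qquad Z(\beta)=S(\varphi(\beta)).
\]
Cut each of $[0,1]$ and $(1,T]$ into consecutive intervals on which $\beta+1/T$ doubles, the last one possibly shorter. We call them {\bf cells}. For a cell $J$, put
\[
\delta_J=\sup_{\beta\in J}\Big\{\min\Big(\beta+\frac1T,\frac1\beta\Big)+\frac\beta T\Big\},\qquad
\epsilon_J=\sup_{\beta\in J}\sqrt{\beta/T}+T^{-1/4}.
\]

\begin{proposition}\label{cell}
We have $a_T(\beta)/s_T(\beta)\le CT^{-1/4}$. For every cell $J$,
\begin{gather}
E\sup_JZ^4+\sup_JE(\partial_vZ)^2\le C,\qquad E\sup_J\cC(\varphi)\le C\epsilon_J,\label{c1}\\
E\sup_J\big|[\varphi,\varphi]-1\big|+E\sup_{J,b}\big|[\varphi,\psi(b)]\big|\le C\delta_J^c.\label{c2}
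\end{gather}
The bound \eqref{c2} also holds with $\langle\cdot,\cdot\rangle$ in place of $[\cdot,\cdot]$.
\end{proposition}

Write $L=\log T$. Fix exponents $-1=y_0<y_1<\dots<y_Q=1$ that include $-1/2$ and $0$. For a constant $K\ge1$, put
\[
\cG_q=[T^{y_{q-1}}L^K,\ T^{y_q}L^{-K}],\qquad\cG=\cG_1\cup\dots\cup\cG_Q .
\]

\begin{proposition}\label{gram}
There is $c>0$, independent of $K$, such that for large $T$ and all $\beta,\beta'\in\cG$,
\[
E\big|\langle\varphi(\beta),\varphi(\beta')\rangle-R(\beta,\beta')\big|\le CL^{-cK}.
\]
\end{proposition}

\begin{remark}
For $1\ll\beta\ll T$, the score counts close pairs of events. For $T^{-1/2}\ll\beta\ll1$, it correlates $M$ with slow fluctuations of $N^j$. For $T^{-1}\ll\beta\ll T^{-1/2}$, it detects the deterministic build-up of $Y(\beta)$ after time $0$. The covariance is \eqref{cov} in each case, and the three ranges have total logarithmic length $2\log T$.
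\end{remark}

\section{Likelihood ratio test for the Hawkes process}

The log-likelihood is a sum over the receivers, so only the model for $\lambda^i$ matters. Fix integers $n_1,\dots,n_d\ge0$ and a compact interval $I_0\subset(0,\infty)$. The null model $\cH_0$ consists of the intensities
\[
\lambda'_t=\mu'+\sum_{l=1}^d\sum_{q=1}^{n_l}\alpha_{lq}Y^l_t(\beta_{lq}),\qquad\mu'>0,\quad\alpha_{lq}\ge0,\quad\beta_{lq}\in I_0 .
\]
For $B\subset(0,\infty)$, the alternative model is
\[
\cH_1(B)=\{\lambda'+\alpha Y^j(\beta):\ \lambda'\in\cH_0,\ \alpha\ge0,\ \beta\in B\}.
\]
With $\ell_T(\lambda')=\int\log\lambda'\,dN^i-\int\lambda'\,dt$, we set
\[
\Lambda_T(B)=2\Big\{\sup_{\cH_1(B)}\ell_T-\sup_{\cH_0}\ell_T\Big\},\qquad\Lambda_T=\Lambda_T((0,\infty)).
\]
\begin{description}
\item[{[A2]}] (Null hypothesis) The true intensity $\lambda^i$ belongs to $\cH_0$.
\end{description}

If $d=1$ and $n_1=0$, we test a Poisson process against the exponential Hawkes process, with all three parameters unrestricted. If $n_j=0$, we test for the edge from $j$ to $i$. If $n_j\ge1$, we test for one more exponential in $h_{ij}$. The null model may be overparametrized. Our main result is the following.

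\begin{theorem}\label{thm1}
Under {\rm[A1]} and {\rm[A2]}, the convergence \eqref{main} holds for every $x\in\R$. Moreover, for every $y\in(-1,1)$,
\[
P\Big[\Lambda_T\big((0,T^y]\big)>\Lambda_T\big((T^y,\infty)\big)\Big]\to\frac{1+y}2 .
\]
\end{theorem}

Thus the best-fitting spurious rate has $\log\beta/\log T$ asymptotically uniform on $[-1,1]$. The next statement follows at once.

\begin{corollary}\label{cor}
Assume {\rm[A1]} and {\rm[A2]}, and let $p\in(0,1)$. The test that rejects when
\[
\Lambda_T>k_T(p):=2\log\frac{\log T}{2\pi}-2\log\big(-\log(1-p)\big)
\]
has asymptotic level $p$. A rule that adds the term when $\Lambda_T>\mathrm{pen}_T$, with $\mathrm{pen}_T$ deterministic, errs with probability tending to $0$ if and only if $\mathrm{pen}_T-2\log\log T\to\infty$. With a bounded threshold, such as a chi-square quantile or the AIC penalty, it errs with probability tending to $1$.
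\end{corollary}

We turn to the power. Let $-1<y<y'<1$ be such that $[y,y']$ contains neither $-1/2$ nor $0$, and put $B_T=[T^y,T^{y'}]$. For $r>0$ and $\beta\in B_T$, let $P_\beta$ be the law under which the intensity of $N^i$ is
\[
\lambda+r\sqrt{2\log\log T}\,\varphi(\beta),
\]
the other intensities being the same functions of the past as before. So the term $\alpha e^{-\beta t}$ is added with $\alpha=r\sqrt{2\log\log T}/s_T(\beta)$, and the baseline is lowered by $\alpha a_T(\beta)=o(1)$.

\begin{theorem}\label{thm2}
Assume {\rm[A1]} and {\rm[A2]}.
\begin{enumerate}
\item[(i)] If $r>1$, then $\inf_{\beta\in B_T}P_\beta[\Lambda_T>k_T(p)]\to1$ for every $p\in(0,1)$.
\item[(ii)] If $r<1$, then every sequence of tests $\chi_T$, even with the null parameters known, satisfies
\[
\limsup_{T\to\infty}\Big(\inf_{\beta\in B_T}E_\beta\chi_T-E\chi_T\Big)\le0 .
\]
\end{enumerate}
\end{theorem}

For a Poisson null hypothesis and $y>-1/2$, we have $s_T^2\sim T/(2\beta)$. The critical branching ratio $\alpha/\beta$ is then $2\sqrt{\log\log T/(\beta T)}$.

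\section{Critical values}

The table gives the $5\%$ threshold of Corollary \ref{cor}. The quantiles of $\chi^2_1$ and $\chi^2_2$ at this level are $3.84$ and $5.99$.
\begin{center}
\begin{tabular}{c|ccc}
$T$&$10^3$&$10^4$&$10^6$\\\hline
$k_T(0.05)$&$6.13$&$6.71$&$7.52$
\end{tabular}
\end{center}
Since $\log N^i_T/\log T\to1$ in probability, $T$ may be replaced by $N^i_T$ in $k_T(p)$, which removes its dependence on the unit of time. The values come from the limit formula and not from a simulation. We prove no rate in \eqref{main}, and we expect the convergence to be slow, as is usual for Gumbel limits.

\section{Appendix}

We write $O_1(\epsilon)$ for a random variable whose $L^1$ norm is at most $C\epsilon$. We use Rosenthal's inequality (see \cite{MR}): for predictable $f$ and $p\ge2$,
\begin{equation}\label{ros}
E\Big|\int f\,dM^l\Big|^p\le C\,E\Big(\int f^2\lambda^ldt\Big)^{p/2}+C\,E\int|f|^p\lambda^ldt .
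\end{equation}
We also use the following fact. Let $H$ be a random Lipschitz function on a box in $\R^k$ with bounded sides. If $E|H(x)|\le C\delta$ for all $x$, where $\delta\le C$, and if $E\,\mathrm{Lip}(H)\le C$, then
\begin{equation}\label{grid}
E\sup|H|\le C\delta^{1/(k+1)}.
\end{equation}
To see this, sum over a grid of mesh $\delta^{1/(k+1)}$.

\subsection{Proofs of Section 2}

\begin{proof}[\bf Proof of Proposition \ref{lind}]
Let $Z_t$ and $V_t$ be the integrals up to time $t$, and put $\Gamma_t=\Sigma+2\eta I-V_t$. Let $\rho$ be the first time at which the smallest eigenvalue of $\Gamma_t$ equals $\eta$, and $\rho=T$ if there is none. For positive definite $\Gamma$, let $F(z,\Gamma)$ be the mean of $f$ under $N(z,\Gamma)$. The derivative of $F$ in $\Gamma$ in a direction $H$ is $\frac12\mathrm{tr}(HD^2_zF)$. It\^o's formula therefore gives
\begin{multline*}
EF(Z_\rho,\Gamma_\rho)-F(0,\Gamma_0)\\
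=E\int_0^\rho\Big\{F(Z_t+g_t,\Gamma_t)-\big(F+g_t^\top D_zF+\tfrac12g_t^\top D_z^2F\,g_t\big)(Z_t,\Gamma_t)\Big\}\lambda_t\,dt .
\end{multline*}
The right-hand side is at most $\frac16\|D^3f\|E\int|g|^3\lambda\,dt$ in absolute value. On $\{|V-\Sigma|<\eta\}$ we have $\Gamma_t\ge\Gamma_T>\eta I$, so $\rho=T$. On the same event $\Gamma_T\le3\eta I$, so $|F(Z,\Gamma_T)-f(Z)|\le\frac32n\eta\|D^2f\|$. Finally, $|F(0,\Gamma_0)-Ef(\xi)|\le n\eta\|D^2f\|$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{loc}]
For $|u|=4a/\gamma$, \eqref{up} gives $\cL(u\cdot\psi)\le|u|^2(\gamma/4-\gamma/2+\gamma/6)<0$. By concavity and $\cL(0)=0$, the function is negative outside this ball as well. Inside the ball, $\cL\le S\le a|u|$.
\end{proof}

\subsection{Proofs of Subsection 3.2}

We use the cluster representation \cite{HO}. Immigrants of type $l$ arrive on $(0,\infty)$ as a Poisson process of rate $\mu_l$ and start independent clusters $\mathcal K_l$. By [A1], the sizes $|\mathcal K_l|$ have moments of all orders. Allowing immigrants on all of $\R$ gives the stationary version, which dominates our process. The matrix function $\Psi=\sum_{n\ge1}h^{*n}$ satisfies $\int_0^\infty e^{ct}\Psi\,dt<\infty$ for small $c$, and it is bounded because $\Psi=h+h*\Psi$.

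\begin{proof}[\bf Proof of Proposition \ref{mom}]
(i) The $p$-th cumulant of the number of points in an interval $U$ is at most
\[
\sum_l\mu_l\int_\R E[\mathcal K_l(U-s)^p]\,ds\le|U|\sum_l\mu_lE|\mathcal K_l|^p .
\]
Hence $E[N^l(U)^p]\le C|U|$ for $|U|\le1$, first for integer $p$ and then for all $p\ge1$. Now split $(0,t)$ into intervals of length $1$, or of length $1/(2\beta)$, and apply Minkowski's inequality.

(ii) For the stationary version, the density at lag $u>0$ is \cite{Hawkes}
\[
\nu_i\nu_j+\Psi_{ij}(u)\nu_j+\sum_l\nu_l\int_0^\infty\Psi_{il}(u+s)\Psi_{jl}(s)\,ds ,
\]
which is bounded.

(iii) Put $\bar h(t)=\int_t^\infty h$. Integrating the intensities gives, in vector form,
\[
(I-A)(N^l_t)_l=\mu t+(M^l_t)_l-\int_0^t\bar h(t-s)\,d(N^l_s)_l .
\]
The last term is bounded in $L^p$ by (i). So $N^j_t-\nu_jt-W_t$ is bounded in $L^p$, and integration by parts gives the first estimate. The second follows from \eqref{ros}, since the intensities are bounded in every $L^p$.
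\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{erg}]
For $s<t$, let $X_t^{(s)}$ be computed from the clusters whose immigrants arrive after $s$. It is independent of $X_s$ and has the law of $X_{t-s}$. The difference $X_t-X_t^{(s)}$ is nonnegative. Its mean is $EX_t-EX_{t-s}=O(e^{-c(t-s)})$, because the mean intensity vector is $\mu+\int_0^t\Psi\mu\,du$. Since all its moments are bounded, it is exponentially small in $L^4$ too. Thus
\[
\|F(X_t)-F(X_t^{(s)})\|_2\le Ce^{-c(t-s)}.
\]
This gives $|EF(X_t)-\pi(F)|\le Ce^{-ct}$ and $|\mathrm{Cov}(F(X_s),F(X_t))|\le Ce^{-c(t-s)}$, and the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{nuis}]
By the Hermite--Genocchi formula, $Y^l[b_{l1},\dots,b_{lq}]$ is, up to sign, an integral of $Y^{l,q-1}(\beta)$ over $\beta\in I_0$ with respect to a positive measure of mass at most $1$. It therefore suffices to bound linear and bilinear functionals on the family
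\[
\mathcal F=\{1\}\cup\{Y^{l,k}(\beta):\ l\le d,\ k\le m,\ \beta\in I_0\}.
\]
Let $\beta_0=\min I_0$ and $G_t=1+\sum_lY^l_t(\beta_0/2)$. The members of $\mathcal F$ and their $\beta$-derivatives are bounded by $CG$. This gives the bound on $\cC$. For the score, use
\begin{equation}\label{sob}
\sup_{\beta\in I_0}|S(Y^{l,k}(\beta))|\le|S(Y^{l,k}(\beta_0))|+\int_{I_0}|S(Y^{l,k+1}(\beta))|\,d\beta ,
\end{equation}
in which each score has $L^2$ norm at most $C\sqrt T$.

For $f,f'\in\mathcal F$, Proposition \ref{erg} and the martingale isometry give $T^{-1}[f,f']=\pi(ff'/\lambda)+O_1(T^{-1/2})$. By \eqref{grid}, the supremum of the error is $O_1(T^{-c})$. So $[\psi(b),\psi(b)^\top]$ converges uniformly, at this rate, to a matrix that is continuous in $b$.

It remains to see that the limit is non-singular. A null vector would give a relation $u_0+\sum_l\int_{-\infty}^0k_l(-s)\,dN^l_s=0$ almost surely for the stationary version. Counting only the clusters that consist of one point, the variance of the left-hand side is at least
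\[
\sum_l\mu_lP[|\mathcal K_l|=1]\int_0^\infty k_l^2\,dt .
\]
Hence all $k_l$ vanish, and so does $u_0$. The successive divided differences of $\beta\mapsto e^{-\beta t}$ are linearly independent functions of $t$, also for repeated nodes. So the vector is zero.
\end{proof}

\subsection{Proofs of Subsection 3.3}

For a cell $J$, put $\Phi_t=\sup_J(|\varphi_t|+|\partial_v\varphi_t|)$. We first prove, separately for fast and slow rates, that
\begin{equation}\label{env}
\Big\|\int\Phi^2dt\Big\|_2\le C,\qquad\int E\Phi^pdt\le C\epsilon_J^{p-2}\quad(p=3,4),
\end{equation}
and we compute the brackets. We write $Y'=Y(\beta')$, $\varphi'=\varphi(\beta')$, and so on.

\subsubsection{Fast rates}

Let $J\subset(1,T]$ have left endpoint $\beta$. Since $\beta Y^{j,1}(\beta)\le CY(\beta/2)$ and $a_T+|\partial_va_T|\le C/\beta$, we have
\[
\Phi\le C\sqrt{\beta/T}\,\big(Y(\beta/2)+1/\beta\big).
\]
The second bound in \eqref{env} follows from Proposition \ref{mom}(i). For the first, expanding the square gives
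\[
\int Y(\beta/2)^2dt\le\frac1\beta\int\big(1+2Y(1/2)\big)\,dN^j ,
\]
and the last integral has $L^2$ norm $O(T)$. Also $a_T/s_T\le CT^{-1/2}$.

Now let $1<\beta\le\beta'$ and $g=YY'/\lambda$. Between jumps, $|d\lambda/dt|\le C\lambda$, so $dg/dt=-(\beta+\beta')g+O(YY')$. At a point of $N^l$, the jump of $g$ is
\[
\frac{1_{\{l=j\}}}{\lambda+h_{ij}(0)}+O(Y+Y'+YY').
\]
We have $Y'\le Y$ and $\|Y_t+Y_t^2\|_{4/3}\le C\beta^{-3/4}$. Integrating, and using H\"older's inequality and Proposition \ref{erg}, we obtain
\[
(\beta+\beta')\int g\,dt=\int\frac{dN^j}{\lambda+h_{ij}(0)}+O_1(T\beta^{-3/4}+1)=T\big\{\kappa_1+O_1(\beta^{-3/4}+T^{-1/2})\big\}.
\]
The centering constants contribute $O_1(T/(\beta\beta'))$ to $\langle Y-a_T,Y'-a_T'\rangle$. Hence
\begin{equation}\label{ff}
\langle\varphi,\varphi'\rangle=R(\beta,\beta')+O_1(\beta^{-3/4}+T^{-1/2}).
\end{equation}
Finally, $\|\varphi_t\|_{4/3}\le C\beta^{-1/4}T^{-1/2}$. So for any process $f$ with $\int\|f_t\|_4^2dt\le C$,
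\begin{equation}\label{fo}
\langle\varphi,f\rangle=O_1(\beta^{-1/4}).
\end{equation}

\subsubsection{Slow rates}

Let $\beta\le1$. By scaling, $\int D^2dt=\nu_j^2T^3V(\beta T)$, where $V$ is continuous and positive on $[0,\infty)$ and $V(x)\sim1/(2x^3)$ at infinity. Hence
\[
\int D^2dt\asymp\tau^3,\qquad s_T^2\asymp T\tau+\tau^3\ge2\sqrt T\,\tau^2 .
\]
In particular, $a_T/s_T\le C\tau/s_T\le CT^{-1/4}$.

On $[0,T]$, the functions $t\mapsto\partial_v^ne^{-\beta t}$, $n\le2$, are bounded by $Ce^{-t/(2\tau)}$ and have bounded total variation. Writing $D_t=\nu_jT^{-1}\int_0^T\int_r^te^{-\beta s}ds\,dr$, we get
\[
|\partial_v^nD_t|\le C\big(\tau e^{-t/(2\tau)}+\tau^2/T\big),\qquad|\partial_v^ns_T|\le Cs_T .
\]
Put
\[
w_t=\frac{\sqrt\tau+\tau e^{-t/(2\tau)}+\tau^2/T}{s_T},\qquad\text{so that}\quad\int w^2dt\le C,\quad\sup_tw_t\le CT^{-1/4}.
\]
Proposition \ref{mom}(iii), applied to $Y-\bar Y$ and its derivatives, gives $\|\partial_v^n\varphi_t\|_p\le Cw_t$ for $n\le2$. Integrating over the cell gives $\|\Phi_t\|_p\le Cw_t$, with $w$ taken at the left endpoint. This proves \eqref{env}. The same proposition gives
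\begin{equation}\label{inc}
\|\varphi_t-\varphi_{t'}\|_4\le C\sqrt{h/\tau}\,w_t\qquad\text{for }|t-t'|\le2h,\ 1\le h\le\tau .
\end{equation}

\medskip\noindent\emph{Averaging.} Let $\beta,\beta'\le1$ and $\tau_0=\min(\tau,\tau')$. For $F$ as in Proposition \ref{erg}, we claim that
\begin{equation}\label{avg}
\int\varphi\varphi'F(X)\,dt=\pi(F)\int\varphi\varphi'\,dt+O_1(\tau_0^{-1/4}).
\end{equation}
We may assume $\tau_0\ge1$. Cut $[0,T]$ into blocks with lengths in $[h,2h]$, where $h=\sqrt{\tau_0}$. On each block, $w$ and $w'$ vary by a bounded factor. In $\int\varphi\varphi'(F(X)-\pi(F))\,dt$, replace $\varphi\varphi'$ on each block by its value at the left endpoint. By \eqref{inc}, this costs $O_1(\sqrt{h/\tau_0}\int ww'dt)$. By Proposition \ref{erg} and the Cauchy--Schwarz inequality, what remains is $O_1(h^{-1/2}\int ww'dt)$. This proves \eqref{avg}.

The argument also applies with the constant $T^{-1/2}$ in place of $\varphi'$, and $\tau_0=\tau$. Since $\int D\,dt=0$, Proposition \ref{mom}(iii) gives $\|\int\varphi\,dt\|_2\le C\tau\sqrt T/s_T\le CT^{1/4}$. Taking $F=f/\lambda$, we find
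\begin{equation}\label{so}
\langle\varphi,T^{-1/2}f\rangle=O_1(\tau^{-1/4})\qquad(f\in\mathcal F).
\end{equation}

\medskip\noindent\emph{The unweighted integral.} Let $U_t=\int_{(0,t)}e^{-\beta(t-s)}dW_s$. By Proposition \ref{mom}(iii),
\begin{equation}\label{dec}
s_T\varphi_t=U_t+D_t+e_t,\qquad\|U_t\|_p\le C\sqrt\tau,\qquad\|e_t\|_p\le C .
\end{equation}
In particular, $E\int(e/s_T)^2dt\le C/\tau$. The quadratic variation of $W$ at time $T$ is $\sigma^2T+O_1(\sqrt T)$. So It\^o's formula for $UU'$ gives
\begin{equation}\label{uu}
(\beta+\beta')\int UU'dt=\sigma^2T+O_1\Big(\sqrt{T\max(\tau,\tau')}\Big).
\end{equation}
Suppose that $\tau\le T^{3/4}$. Then \eqref{uu} gives $\int U^2dt=\frac12\sigma^2T\tau\,(1+O_1(T^{-1/8}))$. Moreover,
\[
E\Big|\int UD\,dt\Big|\le C\tau^{5/2}\le Cs_T^2\sqrt{\tau/T}\le Cs_T^2T^{-1/8}.
\]
If instead $\tau>T^{3/4}$, then both $T\tau$ and $E\int U^2dt$ are $O(T^{-1/2}s_T^2)$. In either case, \eqref{avg} with $F=1/\lambda$ and the definition of $s_T$ give
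\begin{equation}\label{ss}
\langle\varphi,\varphi\rangle=1+O_1(\tau^{-1/4}+T^{-1/8}).
\end{equation}

\subsubsection{Conclusion}

\begin{proof}[\bf Proof of Proposition \ref{cell}]
The bound on $a_T/s_T$ was shown above. By \eqref{ros}, \eqref{env} and $\lambda\ge\mu_i$, both $Z$ and $\partial_vZ=S(\partial_v\varphi)$ are bounded in $L^4$. Integrating over the cell bounds $E\sup_JZ^4$. Also $E\sup_J\cC(\varphi)\le C\int E\Phi^3dt$. This proves \eqref{c1}.

By \eqref{ff}, \eqref{fo}, \eqref{so} and \eqref{ss}, the quantities $\langle\varphi,\varphi\rangle-1$ and $\langle\varphi,T^{-1/2}f\rangle$, $f\in\mathcal F$, are $O_1(\delta_J^c)$ at each parameter value. The same holds for the square brackets, because
\[
E\big([f,f']-\langle f,f'\rangle\big)^2\le C\Big(\int Ef^4dt\int Ef'^4dt\Big)^{1/2}
\]
and $\epsilon_J\le C\delta_J^{1/4}$. The Lipschitz constants of all these quantities, in $v$ and in the rate of $f$, have expectation at most $C\int E(\Phi^2+G^2/T)\,dt\le C$. Now \eqref{grid} and the Hermite--Genocchi formula give \eqref{c2}.
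\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{gram}]
If both rates exceed $1$, use \eqref{ff}. If exactly one does, use \eqref{fo} and note that $R\le2L^{-K}$.

Let both rates be less than $1$. By \eqref{avg}, it suffices to consider $\kappa_0\int\varphi\varphi'dt$. From \eqref{dec}, up to an error whose square has expected integral $O(L^{-K})$,
\[
\sqrt{\kappa_0}\,\varphi_t\approx\begin{cases}\sqrt{2\beta/(\sigma^2T)}\,U_t,&T^{-1/2}L^K\le\beta\le L^{-K},\\[2pt]-\sqrt{2\beta}\,e^{-\beta t},&T^{-1}L^K\le\beta\le T^{-1/2}L^{-K}.\end{cases}
\]
Indeed, in the first range $\tau^3/(T\tau)\le L^{-2K}$. In the second, $T\tau/\tau^3\le CL^{-2K}$, and $D_t$ differs from $-\nu_je^{-\beta t}/\beta$ by a constant of order $1/(\beta^2T)$.

For two rates in the first range, the claim follows from \eqref{uu}. For two rates in the second, it follows by integration. If $\beta$ is in the first range and $\beta'$ in the second, the integral of the product of the main terms is $O_1((T\beta')^{-1/2})=O_1(L^{-K/2})$, and again $R\le2L^{-K}$.
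\end{proof}

\subsection{Proofs of Section 4}

Take $m=2\max_ln_l+1$. By [A2], every $\lambda'\in\cH_0$ can be written as $\lambda+u\cdot\psi(b)$, where the nodes $b$ include the true and the candidate rates. The first coordinate of $u$ is $\sqrt T(\mu'-\mu_i)$. For the alternative,
\begin{equation}\label{rep}
\lambda'+\alpha Y(\beta)=\big(\lambda'+\alpha a_T(\beta)\big)+\theta\varphi(\beta)=\lambda+u\cdot\psi(b)+\theta\varphi(\beta),
\end{equation}
where $\theta=\alpha s_T(\beta)\ge0$ and $\lambda+u\cdot\psi(b)=\lambda'+\alpha a_T(\beta)\in\cH_0$. Let $\cL_0$ and $\cL_1(B)$ be the suprema of $\ell_T-\ell_T(\lambda)$ over $\cH_0$ and $\cH_1(B)$. Then $\cL_0\ge0$ and $\Lambda_T(B)=2(\cL_1(B)-\cL_0)$.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Put $\omega=(\log L)^{2/3}$. Steps 1 to 3 show that the rates outside $\cG$ do not matter.

\medskip\noindent\emph{Step 1. Bounded rates.}
By Proposition \ref{nuis} and Lemma \ref{loc}, $\sup_{u,b}\cL(u\cdot\psi(b))=O_P(1)$. Moreover, $\cL(u\cdot\psi(b))\ge0$ forces $|u|=O_P(1)$, uniformly in $b$. Enlarging $I_0$ and using the spare node, we also get $\cL_1([1/C_0,C_0])=O_P(1)$ for every fixed $C_0$.

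\medskip\noindent\emph{Step 2. Rates $\beta\ge T/\omega$.}
Let
\[
H=\sup_{\alpha\ge0,\ \beta\ge T/\omega}\Big\{\int\log\big(1+2\alpha Y(\beta)/\mu_i\big)\,dN-\alpha\int Y(\beta)\,dt\Big\}.
\]
With probability tending to $1$, for all these $\beta$,
\[
\int Y(\beta)\,dt\ge N^j_{T-1}\frac{1-e^{-\beta}}\beta\ge\frac{cT}\beta .
\]
Use $\log(1+x)\le\sqrt x$, maximize over $\alpha$, and use the subadditivity of the square root. On this event,
\[
\sqrt H\le C\sup_{\beta\ge T/\omega}\int\sqrt{\beta Y(\beta)/T}\,dN\le C\iint_{s<t\le T}\frac{e^{-(t-s)T/(4\omega)}}{\sqrt{T(t-s)}}\,dN^j_s\,dN_t .
\]
By Proposition \ref{mom}(ii), the double integral has mean $O(\sqrt\omega)$. So $H=O_P(\omega)$.

With probability tending to $1$, we have $|u\cdot\psi(b)|\le\lambda/2$ at all points of $N$, for all $b$ and $|u|\le L$, because $L^3\sup_b\cC(\psi(b))\to0$ in probability. For $x\ge-1/2$ and $x'\ge0$, $\log(1+x+x')\le\log(1+x)+\log(1+2x')$. Therefore
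\[
\cL\big(u\cdot\psi(b)+\alpha Y(\beta)\big)\le\cL\big(u\cdot\psi(b)\big)+H\qquad(|u|\le L).
\]
For $|u|=L$, \eqref{up} bounds the right-hand side by $-\gamma L^2+O_P(L)$, which is negative. By concavity along rays in $(u,\alpha)$, the left-hand side is then negative for all $|u|\ge L$. With Step 1, we conclude that $\cL_1([T/\omega,\infty))=O_P(\omega)$.

\medskip\noindent\emph{Step 3. The other rates outside $\cG$.}
The set $B=(0,T/\omega]\setminus(\cG\cup[1/C_0,C_0])$ meets $O(\log L)$ cells. Summing over them,
\[
\sum\delta_J^c\le C(C_0^{-c}+\omega^{-c}),\qquad\sum\epsilon_J\le C\omega^{-1/2},
\]
with $C$ independent of $C_0$. Given $\epsilon>0$, choose $C_0$ large. By Propositions \ref{nuis} and \ref{cell}, for large $T$ and with probability at least $1-\epsilon$, the bracket matrix of the vector $(\psi(b),\varphi(\beta))$ has all eigenvalues at least $\gamma$, for all $b$ and all $\beta\in B$. By \eqref{c1}, uniformly in $b$ and $\beta$, its score is $O_P((\log L)^{1/4})$ and its $\cC$-value is $O_P((\log L)^{-1/3})$. Their product tends to $0$, so Lemma \ref{loc} applies. By \eqref{rep}, it gives $\cL_1(B)=O_P((\log L)^{1/2})$ on that event. Together with Steps 1 and 2, this yields
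\begin{equation}\label{bad}
\Lambda_T\big((0,\infty)\setminus\cG\big)=o_P(\log L).
\end{equation}

\medskip\noindent\emph{Step 4. Reduction to the score.}
The set $\cG$ meets $O(L)$ cells, on which $\delta_J\le CL^{-K}$ and $\epsilon_J\le CL^{-K/2}$. Hence $\sup_\cG|Z|=O_P(L^{1/4})$. If $K$ is large, then $[\varphi,\varphi]-1$, $[\varphi,\psi(b)]$, $\cC(\varphi)$ and $\cC(\psi(b))$ are $O_P(L^{-3})$, uniformly in $b$ and $\beta\in\cG$. By Lemma \ref{loc}, with probability tending to $1$, only $|u|,|\theta|\le\sqrt L$ can give a nonnegative value of $\cL$ in \eqref{rep}. Uniformly in this range, \eqref{quad} gives
\begin{equation}\label{split}
\cL\big(u\cdot\psi(b)+\theta\varphi(\beta)\big)=\cL\big(u\cdot\psi(b)\big)+\theta Z(\beta)-\theta^2/2+o_P(1).
\end{equation}
Let $Z_q^*=\max(0,\max_{\cG_q}Z)$. From \eqref{rep} and \eqref{split},
\[
\cL_1(\cG_q)\le\cL_0+(Z_q^*)^2/2+o_P(1).
\]
For the reverse inequality, choose $\lambda+u\cdot\psi(b)\in\cH_0$ whose value of $\cL$ is at least $\max(0,\cL_0-1/T)$. By Step 1, $|u|=O_P(1)$, so its baseline tends to $\mu_i$. Take $\theta=Z_q^*$ and a maximizer $\beta$ of $Z$ on $\cG_q$. Adding $\theta\varphi(\beta)$ lowers the baseline by $\theta a_T/s_T=o_P(1)$. So the result belongs to $\cH_1(\cG_q)$ with probability tending to $1$. Thus
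\begin{equation}\label{good}
\Lambda_T(\cG_q)=(Z_q^*)^2+o_P(1).
\end{equation}

\medskip\noindent\emph{Step 5. The maximum of the score.}
In each $\cG_q$, take a grid of mesh at most $L^{-2}$ in $\log\beta$, with $n=O(L^3)$ points $\beta_k$ in total. By the Cauchy--Schwarz inequality and \eqref{c1}, the largest squared oscillation of $Z$ between neighbouring points has mean $O(L^{-2}\cdot L)$. The same holds for independent copies $\zeta_1,\dots,\zeta_Q$ of $\zeta$. So passing to the grid changes each maximum by $O_P(L^{-1/2})$.

Let $\Sigma$ be the covariance matrix of the variables $\zeta_q(\log\beta_k)$, $\beta_k\in\cG_q$. For rates in different sets $\cG_q$ we have $R\le2L^{-K}$. By Proposition \ref{gram}, the matrix $V=(\langle\varphi(\beta_k),\varphi(\beta_{k'})\rangle)$ therefore satisfies $E|V-\Sigma|\le Cn^2L^{-cK}$. Apply Proposition \ref{lind} with
\[
g=\big(\varphi(\beta_k)/\lambda\big)_k,\qquad\eta=L^{-cK/2},\qquad f(z)=\prod_k\chi\big(L(z_k-t_k)\big).
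\]
Here the levels $t_k$ are arbitrary, and $\chi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We have $\|D^kf\|\le C(nL)^k$ and $E\int|g|^3\lambda\,dt\le Cn^{3/2}L^{-K/2}$. For $K$ large, the error tends to $0$, uniformly in the levels.

Thus the joint distribution function of the maxima of $Z$ over the sets $\cG_q$ lies, up to $o(1)$, between those of the Gaussian maxima at levels shifted by $\pm L^{-1/4}$. Take the levels $(2\log(L/2\pi)+x_q)^{1/2}$. The shifts change their squares by $o(1)$. The set $\log\cG_q$ is an interval of length $(y_q-y_{q-1})L(1+o(1))$. So \eqref{rice} and \eqref{good} give
\[
P\Big[\Lambda_T(\cG_q)-2\log\frac L{2\pi}\le x_q\ \text{ for all }q\Big]\to\prod_q\exp\Big(-\frac{y_q-y_{q-1}}2\,e^{-x_q/2}\Big).
\]
With \eqref{bad} and all $x_q=x$, this proves \eqref{main}. For the second assertion, include $y$ among the exponents. After centering, the two statistics converge jointly to independent variables with distribution functions $\exp(-\frac{1\pm y}2e^{-x/2})$. The first exceeds the second with probability $(1+y)/2$.
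\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Put $\theta=r\sqrt{2\log L}$. Take the exponents $-1,-1/2,0,1$. For large $T$ we have $B_T\subset\cG$, and $\delta_J,\epsilon_J\le T^{-c}$ on the cells that meet $B_T$. The density of $P_\beta$ with respect to $P$ on $(0,T]$ is $e^{\cL(\theta\varphi(\beta))}$.

\medskip\noindent(i) Fix any sequence $\beta=\beta_T\in B_T$. Let $\mathcal E_t$ be the density process, and let $\rho$ be the first time at which $\int_0^t\varphi^2/\lambda\,ds$ reaches $2$. By Proposition \ref{cell}, $P[\rho\le T]=O(T^{-c})$. The process
\[
\mathcal E_t^2\exp\Big(-\theta^2\int_0^t\varphi^2/\lambda\,ds\Big)
\]
is a nonnegative local martingale, so $E\mathcal E_{\rho\wedge T}^2\le e^{2\theta^2}$. By the Cauchy--Schwarz inequality, every event $\Omega'$ observed by time $T$ satisfies
\[
P_\beta[\Omega']\le L^{2r^2}\big(P[\rho\le T]^{1/2}+P[\Omega']^{1/2}\big).
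\]
Events of $P$-probability $O(T^{-c})$ are therefore negligible under $P_\beta$. By Markov's inequality and Propositions \ref{erg}, \ref{nuis} and \ref{cell}, the following hold with $P_\beta$-probability tending to $1$:
\begin{itemize}
\item the eigenvalue bound of Proposition \ref{nuis};
\item $\langle\varphi,\varphi\rangle-1$, $[\varphi,\varphi]-1$, $\cC(\varphi)$, $\sup_b\cC(\psi(b))$ and $\sup_{f\in\mathcal F}|\langle\varphi,T^{-1/2}f\rangle|$ are $O(T^{-c})$;
\item $\int(\varphi^2+G^2/T)(\lambda+\theta\varphi)\lambda^{-2}dt\le C$.
\end{itemize}
For the last item we also used that $\int E[(\varphi^2+G^2/T)|\varphi|]\,dt=O(T^{-c})$, by \eqref{env} and H\"older's inequality.

Under $P_\beta$, each score $S(f)$ is the sum of the drift $\theta\langle\varphi,f\rangle$ and a local martingale with bracket $\int f^2(\lambda+\theta\varphi)\lambda^{-2}dt$. Stop these martingales when the integral in the third item reaches $C+1$. For $f=\varphi$ and for $f\in T^{-1/2}\mathcal F$, they are then uniformly bounded in $L^2(P_\beta)$. Hence $Z(\beta)=\theta+O_{P_\beta}(1)$ and, by \eqref{sob}, $\sup_b|S(\psi(b))|=O_{P_\beta}(1)$. Lemma \ref{loc} gives $\cL_0=O_{P_\beta}(1)$, and \eqref{quad} gives $\cL(\theta\varphi)=\theta^2/2+O_{P_\beta}(\theta)$. Since $\lambda+\theta\varphi\in\cH_1((0,\infty))$,
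\[
\Lambda_T\ge\theta^2+O_{P_\beta}(\theta)=2r^2(1+o_{P_\beta}(1))\log L .
\]
For $r>1$, this exceeds $k_T(p)$ with probability tending to $1$.

\medskip\noindent(ii) Choose $n\asymp L/(\log L)^2$ rates $\beta_k\in B_T$, spaced by $(\log L)^2$ in $\log\beta$. By Proposition \ref{gram}, the matrix $V$ of Step 5 for these rates satisfies $E|V-I|\le Cn^2L^{-cK}$. Put
\[
\Xi(z)=\log\Big(\frac1n\sum_ke^{\theta z_k-\theta^2/2}\Big).
\]
By \eqref{split} with $u=0$, the log-density of the mixture $n^{-1}\sum_kP_{\beta_k}$ is $\Xi((Z(\beta_k))_k)+o_P(1)$.

Let $\xi\sim N(0,I)$, and choose $p\in(1,2]$ with $pr^2<1$. For independent centered variables, $E|\sum X_k|^p\le2\sum E|X_k|^p$ \cite{vBE}. Hence
\[
E\big|e^{\Xi(\xi)}-1\big|^p\le Cn^{1-p}e^{p(p-1)\theta^2/2}=C\big(L^{pr^2}/n\big)^{p-1}\to0 .
\]
The derivatives of $\Xi$ of orders $1$ to $3$ are $O(\theta^3)$. So Proposition \ref{lind} applies to $f=\chi\circ\Xi$, for any smooth compactly supported $\chi$, with an error that tends to $0$ when $K$ is large. It follows that $\Xi((Z(\beta_k))_k)\to0$ in $P$-probability. The density of the mixture thus tends to $1$ in probability, and by Scheff\'e's lemma the total variation distance between the mixture and $P$ tends to $0$. Since the infimum of the power is at most its average over the $\beta_k$, this proves (ii).
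\end{proof}

\end{document}
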